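\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Optimal Asymptotics of Lyapunov Exponents]{Optimal Asymptotics of Lyapunov Exponents for Linear Systems with Slow Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lyapunov exponents of $\dot x=A(z_t)x$ in $\R^n$, where $A$ is polynomial and $z$ is a diffusion evolving on the time scale $1/\eps$. For affine $A$ satisfying a bracket condition and Ornstein--Uhlenbeck $z$, Hairer and Stacy proved, without a rate, that the top exponent converges to the mean of the largest real part of the eigenvalues of $A(z)$. We show that all $n$ exponents converge with no non-degeneracy assumption, identify their limits, and bound the error by $O(\eps^{1/(2n-1)})$. This rate is optimal for every $n\ge2$, and for $n\ge3$ it is optimal already under the hypotheses of Hairer and Stacy. We also determine how fast the coefficients may degenerate with $\eps$ before their formula for the limit can fail.
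\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When the coefficients of a linear equation change very slowly, one expects its solutions to grow at each moment at the rate given by the leading eigenvalue. This can fail in two ways. A solution may stay close to a subdominant eigenspace. Also, near a Jordan block, a small motion of the coefficients may change the growth rate by a much larger amount. In this paper we quantify both effects when the coefficients are driven by a diffusion.

\subsection{Motivation}

Write $\lambda(M)$ for the largest real part of an eigenvalue of a matrix $M$, and consider
\begin{equation}\label{eq:intro}
dz=-\eps z\,dt+\sqrt\eps\,dW,\qquad \dot x=A(z)x,\qquad (z,x)\in\R^d\times\R^n .
\end{equation}
Let $\lambda_1^\eps\ge\dots\ge\lambda_n^\eps$ be the Lyapunov exponents of $x$, and let $Z$ have the stationary law of $z$. Hairer and Stacy \cite[Thm~2.6]{HS} proved that $\lambda_1^\eps\to\E\lambda(A(Z))$ if $A(z)=A_0+\sum_iz_iB_i$ and the matrices $\operatorname{ad}_{A_0}^kB_i$ have no common nontrivial invariant subspace. This extends a result of Coti Zelati and Hairer \cite{CH} on the Lorenz system, and it yields phase transitions in several fluid models.

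The proof in \cite{HS} ends with a compactness argument and gives no rate. It also leaves open what happens without the bracket condition, and what happens to the other exponents. We answer these three questions. The following is a special case of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\begin{thm}\label{thm:informal}
Let $A(z)$ be any real $n\times n$ matrix with polynomial entries. There are explicit numbers $\lambda_k^*$ such that the exponents of \eqref{eq:intro} satisfy
\[
\lambda_k^\eps=\lambda_k^*+O\big(\eps^{1/(2n-1)}\big),\qquad k=1,\dots,n .
\]
If the matrices $A(z)$ have no common nontrivial invariant subspace, then $\lambda_1^*=\E\lambda(A(Z))$. For each $n\ge2$ there is such an $A$, affine when $n\ge3$, with $\lambda_1^\eps-\lambda_1^*\sim c_n\eps^{1/(2n-1)}$ and $c_n>0$.
\end{thm}

The full statement allows a nonlinear drift for $z$ and coefficients that depend on $\eps$, and it contains \cite[Thm~2.6]{HS}.

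\subsection{Proof Strategy}

Let $\Phi_T$ be the fundamental matrix at time $T$. In that time $z$ moves by about $\sqrt{\eps T}$, which can move an eigenvalue by $(\eps T)^{1/(2n)}$. Freezing the coefficients and balancing this error against $1/T$ therefore suggests only the rate $\eps^{1/(2n+1)}$. To do better we use coordinates that move with $z$. The steps are as follows.
\begin{enumerate}
\item Show that under any invariant law of $(z,x/|x|)$, the direction is unlikely to be within $\eps^C$ of a hyperplane, even one chosen as a function of $z$.
\item Apply this to the hyperplane orthogonal to the most expanded direction of $\Phi_T$. The top exponent then agrees with $T^{-1}\E\ln\|\Phi_T\|$ up to $O(T^{-1}\ln\eps^{-1}+\eps)$.
\item Estimate $\|\Phi_T\|$ from both sides along a fixed path of $z$, in a moving frame built from the products $\prod_{i\le j}(A(z)-\zeta_i(z))$. Here the $\zeta_i$ are the eigenvalues. They are holomorphic off a hypersurface, and the errors created near that hypersurface are integrable.
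\item If some $A(z)$ has two distinct eigenvalues, this gives an exponent strictly above $1/(2n-1)$, which absorbs all logarithms. Otherwise the frame is polynomial in $z$, and It\^o's formula gives the exponent $1/(2n-1)$ directly.
\item Apply the same estimates to the irreducible pieces of the exterior powers. The frame comes from $\R^n$, so the rate does not deteriorate.
\end{enumerate}

\subsection{Related Problems}

The principle that noise restores the unstable component at a logarithmic cost is that of \cite{HS}, where it is proved by a Wiener chaos expansion. Liu, Liu and Shi \cite{LLS} combine such an expansion with conditioning on the future path of $z$, and find the order of magnitude of a transverse exponent for the full 2D Navier--Stokes equations. Our first two steps are close in spirit to theirs. We use sublevel set estimates in finitely many parameters, because we need a small failure probability and explicit dependence on the coefficients. For cooperative systems, where Perron--Frobenius theory selects the leading direction, slow limits and first order corrections are obtained in \cite{BLSS,MSS}.

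The third step is related to the classical freezing method, which bounds the top exponent of an $\eta$-Lipschitz system by $\sup_t\lambda(A(t))+O(\eta^{1/(n+1)})$; see \cite{Vin}. The products in our frame are those of Putzer's formula \cite{Put}. The fractional power in our extremal example comes from the scaling of nilpotent It\^o systems found by Pinsky and Wihstutz \cite{PW}. Kalgi and Punshon-Smith \cite{KP} recently used its two-dimensional version to obtain $\eps^{1/3}$ asymptotics for a stochastic Euler triad.

\subsection{Outline}

Section~\ref{sec:setup} states the main theorem. Section~\ref{sec:appl} shows that it is optimal and applies it to fluid models. In Section~\ref{sec:proof} we deduce it from three lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:app} collects facts about eigenvalues.

\section{Main Theorem}\label{sec:setup}

Let $b\colon\R^d\to\R^d$ be locally Lipschitz and of polynomial growth. Assume that $\ip{b(z),Qz}\le C-|z|^2$ for some constant $C$ and some positive definite matrix $Q$. We consider
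\begin{equation}\label{eq:z}
dz_t=\eps\,b(z_t)\,dt+\sqrt\eps\,dW_t .
\end{equation}
Up to a linear change of variables, this includes every stable Ornstein--Uhlenbeck process with non-degenerate noise. The process has a unique invariant law $\pi$, which does not depend on $\eps$ and has full support and Gaussian tails. Its density is bounded, since this holds whenever $|b|\in L^q(\pi)$ for some $q>d$ \cite{BKR}. We let $Z$ have law $\pi$. Unless stated otherwise, $z_0$ also has law $\pi$.

Fix $p\ge1$. A \emph{polynomial matrix} is a real square matrix $M(z)$ whose entries are polynomials of degree at most $p$. We write $\|M\|$ for the sum of the operator norms of its coefficients. For $M$ of size $m$, let $\Phi_t$ be the fundamental matrix of
\begin{equation}\label{eq:x}
\dot x_t=M(z_t)x_t ,
\end{equation}
and put $v_t=x_t/|x_t|\in S^{m-1}$.

\begin{deff}
The set of growth rates of $M$ is
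\[
\Gamma_\eps(M)=\Big\{\int\ip{M(z)v,v}\,d\mu(z,v)\ \Big|\ \mu\text{ is an invariant law of }(z_t,v_t)\Big\}.
\]
\end{deff}

For every initial condition with $x_0\ne0$, all limit points of $t^{-1}\ln|x_t|$ lie in $\Gamma_\eps(M)$ almost surely. Indeed, the occupation measures of the Feller process $(z_t,v_t)$ are tight, their limit points are invariant, and the ergodic theorem for $z$ gives uniform integrability; compare \cite[Sec.~4]{HS}. In particular, $\Gamma_\eps(M)$ contains the top Lyapunov exponent of \eqref{eq:x}.

We call $M$ \emph{irreducible} if no subspace other than $0$ and $\R^m$ is invariant under every $M(z)$. We measure this property as follows.

\begin{deff}
With the empty product read as the identity, set
\[
\iota(M)=1\wedge\min_{|\ell|=|v|=1}\ \max_{0\le k<m}\ \max_{|u_1|,\dots,|u_k|\le1}\big|\ip{\ell,M(u_k)\cdots M(u_1)v}\big| .
\]
\end{deff}

The function $\iota$ is continuous and semialgebraic. It is positive exactly when $M$ is irreducible, because the span of the vectors $M(u_j)\cdots M(u_1)v$ with $j\le k$ grows strictly with $k$ until it is invariant.

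Every polynomial matrix has a block triangular form, in a constant basis, with irreducible diagonal blocks. These blocks are its \emph{composition factors}, and they are unique up to order and similarity. Let $M^{(k)}(z)=\frac{d}{dt}\big|_{t=0}\bigwedge^ke^{tM(z)}$ be the operator induced on the $k$th exterior power.

\begin{deff}
$S_k(M)$ is the maximum of $\E\lambda(M'(Z))$ over the composition factors $M'$ of $M^{(k)}$.
\end{deff}

\begin{thm}\label{thm:main}
Let $A^\eps$ and $A$ be polynomial matrices of size $n$ with $\|A^\eps-A\|\to0$ as $\eps\downarrow0$, and let $\lambda^*=\E\lambda(A(Z))$.
\begin{enumerate}
\item[(i)] If $\eps\ln\iota(A^\eps)\to0$, then $\sup_{\lambda\in\Gamma_\eps(A^\eps)}|\lambda-\lambda^*|\to0$.
\item[(ii)] Suppose that $\iota(A^\eps)\ge\eps^q$ for some $q$ and all small $\eps$, as is the case when $A$ is irreducible. Then there is $C$ such that, for small $\eps$,
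\begin{equation}\label{eq:rate}
\sup_{\lambda\in\Gamma_\eps(A^\eps)}|\lambda-\lambda^*|\le C\big(\eps^{1/(2n-1)}+\|A^\eps-A\|^{1/n}\big).
\end{equation}
\item[(iii)] Suppose only that $A^\eps(z)$ is polynomial in $(\eps,z)$. Then for each $k\le n$ the limit $S_k^*=\lim_{\eps\downarrow0}S_k(A^\eps)$ exists, and the Lyapunov exponents of \eqref{eq:x} with $M=A^\eps$ satisfy
\[
\lambda_1^\eps+\dots+\lambda_k^\eps=S_k^*+O\big(\eps^{1/(2n-1)}\big).
\]
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proof}.

\begin{rem}
A subspace invariant under every $A_0+\sum_iz_iB_i$ is invariant under every $\operatorname{ad}_{A_0}^kB_i$. Hence \cite[Assumption~2.5]{HS} implies that $A$ is irreducible, and (ii) implies both assertions of \cite[Thm~2.6]{HS}.
\end{rem}

\begin{rem}
Let $A^\eps=A$ for all $\eps$. By (iii), $\lambda_1^\eps\to\lambda^*$ if and only if a single composition factor $M$ of $A$ satisfies $\lambda(M(z))=\lambda(A(z))$ for every $z$. If the Lie algebra generated by the $A(z)$ contains $\mathfrak{sl}_n$, then every $A^{(k)}$ is irreducible. In that case $\lambda_k^\eps$ converges to the mean of the $k$th largest real part of an eigenvalue of $A(Z)$.
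\end{rem}

\section{Examples and Applications}\label{sec:appl}

\subsection{Optimality}

Neither exponent in \eqref{eq:rate} can be increased, and the hypothesis of (i) cannot be relaxed to any fixed exponential rate.

\begin{thm}\label{thm:sharp}
Let $d=1$ and $b(z)=-z$.
\begin{enumerate}
\item[(a)] For each $n\ge2$ there is an irreducible $A$ such that, for $A^\eps=A$, one has $\lambda_1^\eps-\lambda^*\sim c_n\eps^{1/(2n-1)}$ with $c_n>0$. For $n=2$ it is quadratic. For $n\ge3$ it is affine and satisfies \cite[Assumption~2.5]{HS}.
\item[(b)] For the same $A$ there are $A^\eps\to A$, differing from $A$ only in the constant term, with $\lambda_1^\eps-\lambda^*\sim\|A^\eps-A\|^{1/n}\gg\eps^{1/(2n-1)}$.
\item[(c)] For each $a>0$ there are affine $A^\eps\to A$ of size $2$ with $\eps\ln\iota(A^\eps)\to-a$ and $\limsup\lambda_1^\eps<\lambda^*$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Define $N$ by $Ne_1=0$ and $Ne_{j+1}=e_j$. Let $E=e_ne_1^\top$, so that $E^2=0$, and set
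\[
A(z)=e^{zE}Ne^{-zE}=N+z[E,N]-z^2ENE .
\]
Each $A(z)$ is nilpotent, so $\lambda^*=0$.

A nonzero $N$-invariant subspace of $\C^n$ is the span of $e_1,\dots,e_j$ for some $j$. If $n=2$, then $ENE=E$ maps $e_1$ to $e_2$. If $n\ge3$, then $ENE=0$, while $[E,N]e_1=-e_{n-1}$ and $[E,N]e_2=e_n$. In both cases $A$ is irreducible, even over $\C$. The Lie algebra $\mathfrak g$ generated by its coefficients consists of traceless matrices, so it is semisimple and $\mathfrak g=[\mathfrak g,\mathfrak g]$. For $n\ge3$, the matrices $\operatorname{ad}_N^k[E,N]$ generate a Lie algebra which is an ideal of $\mathfrak g$ of codimension at most one, and hence equals $\mathfrak g$. This gives \cite[Assumption~2.5]{HS}.

We now rescale as in \cite{PW}. Put $\gamma=\eps^{1/(2n-1)}$ and $S=\operatorname{diag}(1,\gamma,\dots,\gamma^{n-1})$, and let $y_t$ be the value of $S^{-1}e^{-zE}x$ at time $t/\gamma$. Since $S^{-1}NS=\gamma N$ and $S^{-1}ES=\gamma^{1-n}E$, we obtain, for a new standard Brownian motion $W$,
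\begin{equation}\label{eq:y}
dy=Ny\,dt-Ey\,dW+\gamma^{n-1}zEy\,dt .
\end{equation}
Let $\mathcal L$ be the generator of the limiting equation $dy=Ny\,dt-Ey\,dW$. Take an invariant law of $(z,v)$ with growth rate $\lambda_1^\eps$, and let $\nu_\eps$ be the corresponding law of $y/|y|$. It\^o's formula and stationarity give
\[
\int\mathcal Lf\,d\nu_\eps=O(\gamma^{n-1})\quad\text{for }f\in C^\infty(S^{n-1}),\qquad
\frac{\lambda_1^\eps}\gamma=\int\mathcal L\ln|y|\,d\nu_\eps+O(\gamma^{n-1}).
\]
By the first identity, every limit point of $\nu_\eps$ is invariant for the limiting diffusion on the sphere. It remains to show that all such invariant laws have the same growth rate $c_n>0$.

The time-one maps of the limiting equation are i.i.d.\ in $SL_n(\R)$ with integrable logarithmic norm. Furstenberg's theorem \cite[Part~A, Ch.~III]{BL} states that every nonzero vector then grows almost surely at the same strictly positive rate, provided that the group generated by the support is unbounded and preserves no finite union of proper nonzero subspaces. By the support theorem, the support contains $e^{aE}e^N$ for all $a\in\R$. So the group contains $e^N$ and $e^E$, and it is unbounded. A maximal member of an invariant finite union would be invariant under powers of these two unipotent matrices, hence under $N$ and $E$, and so would equal $\R^n$. This proves (a).

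(b) Take $A^\eps=A+\eta E$ with $\eta=1/\ln\eps^{-1}$. Then $A^\eps(z)$ is similar to $N+\eta E$, so $\lambda(A^\eps(z))=\eta^{1/n}$. The bound \eqref{eq:crude} below gives $\lambda_1^\eps\sim\eta^{1/n}$.

(c) Take $A^\eps(z)=\left(\begin{smallmatrix}z&\eta\\ \eta&-z\end{smallmatrix}\right)$ with $\eta=e^{-a/\eps}$. Then $\iota(A^\eps)$ is comparable to $\eta$, and $\lambda^*=\E|Z|$. Let $T=1/\eps$, $U=\eps|\int_0^Tz_t\,dt|$ and $V=\eps\int_0^T|z_t|\,dt$. The law of $(U,V)$ does not depend on $\eps$. Expanding in powers of $\eta$ gives $\|\Phi_T\|\le e^{U/\eps}+(e^{\eta T}-1)e^{V/\eps}$. Since $\lambda_1^\eps\le T^{-1}\E\ln\|\Phi_T\|$, we get
\[
\limsup_{\eps\downarrow0}\lambda_1^\eps\le\E\max(U,V-a)<\E V=\lambda^* .
\]
The inequality is strict because $z$ changes sign on $[0,T]$ with positive probability.
\end{proof}

\begin{rem}
We do not determine the best exponent in the subclass of affine $2\times2$ matrices. An irreducible matrix of this kind has two distinct eigenvalues somewhere, so for $A^\eps=A$ our proof gives an exponent strictly larger than $1/3$.
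\end{rem}

\subsection{Fluid Models}

In the three models of \cite[Sec.~3]{HS}, the rescaled transverse linearization has the form \eqref{eq:z}--\eqref{eq:x}, with a matrix that is polynomial in $(\eps,z)$. Theorem~\ref{thm:main}(iii) therefore applies to all their transverse exponents, with no algebraic condition to check. For the Galerkin--Navier--Stokes system with viscosity $\nu$ and $n$ unforced real modes, one has $\eps=\nu^{3/2}$, and the $k$th transverse exponent is
\[
\nu^{-1/2}\big(S_k^*-S_{k-1}^*+O(\nu^{3/(4n-2)})\big),\qquad S_0^*=0 .
\]
For the Lorenz 96 system with $3K$ sites, Hairer and Stacy reduce the top transverse exponent to an irreducible system of size $2K-1$. By (ii), their limit is attained with error $O(\eps^{1/(4K-3)})$.

\section{Proof of Main Theorem}\label{sec:proof}

From now on all polynomial matrices have size and norm bounded by a fixed constant, and $\eps$ is sufficiently small. The constants $C$ and the threshold for $\eps$ depend only on this bound and on $b$, $d$ and $p$. In statements involving the family $A^\eps$ they may also depend on that family. For $M$ of size $m$, define
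\[
\Err_T(M)=\frac1T\Big|\ln\|\Phi_T\|-\int_0^T\lambda(M(z_t))\,dt\Big| .
\]

The following three lemmas are proved in Section~\ref{sec:lemmas}. The first says that invariant laws do not concentrate near hyperplanes. The other two bound $\Err_T$, with a frozen frame and with a moving frame respectively.

\begin{lem}\label{lem:spread}
Let $M$ be irreducible and $\delta=\eps\,\iota(M)$. For every invariant law $\mu$ of $(z_t,v_t)$ and every Borel map $\ell\colon\R^d\to S^{m-1}$,
\[
\mu\big(|\ip{\ell(z),v}|\le\delta^C\big)\le\delta^2 .
\]
\end{lem}

\begin{lem}\label{lem:frozen}
Along any path for which $\|M(z_t)\|\le R$ and $\|M(z_t)-M(z_0)\|\le\rho R$ on $[0,T]$, with $R>0$ and $0<\rho\le2$, one has
\[
\Err_T(M)\le C\big(R\rho^{1/m}+T^{-1}\ln(4/\rho)\big).
\]
\end{lem}

\begin{lem}\label{lem:moving}
Suppose that $A(z)$ has two distinct eigenvalues for some $z\in\R^d$. There is $\alpha>1/(2n-1)$ with the following property. Let $X$ be a polynomial matrix with the same characteristic polynomial as $A^\eps$, and let $M$ be the restriction of some $X^{(k)}$ to a common invariant subspace, written in an orthonormal basis. Then $\E\Err_T(M)\le C\eps^\alpha$ for $T=\eps^{-1/2}$.
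\end{lem}

We first use Lemma~\ref{lem:spread} to reduce the problem to a finite time interval.

\begin{lem}\label{lem:reduce}
Let $M$ be irreducible and $\delta=\eps\,\iota(M)$. For all $T>0$ and $\lambda\in\Gamma_\eps(M)$,
\[
|\lambda-\E\lambda(M(Z))|\le\E\Err_T(M)+CT^{-1}\ln\delta^{-1}+C\delta .
\]
\end{lem}

\begin{proof}
Start $(z_t,v_t)$ from an invariant law with growth rate $\lambda$, so that $T\lambda=\E\ln|\Phi_Tv_0|$. Let $\ell$ be a top right singular vector of $\Phi_T$, chosen as a measurable function of $(z_0,W)$. Then $|\Phi_Tv_0|\ge\|\Phi_T\|\,|\ip{\ell,v_0}|$.

Since $W$ is independent of $(z_0,v_0)$, we can apply Lemma~\ref{lem:spread} conditionally on $W$. It shows that
\[
Y=\ln\|\Phi_T\|-\ln|\Phi_Tv_0|\ge0
\]
is at most $C\ln\delta^{-1}$ outside an event of probability at most $\delta^2$. We always have $Y\le2\int_0^T\|M(z_t)\|\,dt$, so $\E Y^2\le CT^2$. By Cauchy--Schwarz, $\E Y\le C\ln\delta^{-1}+CT\delta$. The claim follows because every $z_t$ has law $\pi$.
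\end{proof}

The case excluded from Lemma~\ref{lem:moving} can be treated directly, without irreducibility.

\begin{lem}\label{lem:nilp}
If $A(z)$ has only one eigenvalue for every $z\in\R^d$, then \eqref{eq:rate} holds.
\end{lem}

\begin{proof}
Write $A(z)=\zeta(z)I+N(z)$, where $\zeta=\tr A/n$ and $N^n=0$. Set
\[
\gamma=\eps^{1/(2n-1)}+\|A^\eps-A\|^{1/n},\qquad
J(z)x=\big(\gamma^{-j}N(z)^jx\big)_{0\le j<n},
\]
and $f(z,x)=\ln|J(z)x|$. Let $w(z)$ denote any weight of the form $C(1+|z|)^C$.

We have $|x|\le|Jx|$ and $|JNx|\le\gamma|Jx|$. The map $J$ and its first two derivatives are bounded by $\gamma^{1-n}w$, so $|\nabla_zf|+|\nabla_z^2f|\le\gamma^{2-2n}w$. By It\^o's formula, the drift of $f(z_t,x_t)$ differs from $\zeta(z_t)$ by at most
\[
\gamma+\big(\gamma^{1-n}\|A^\eps-A\|+\eps\gamma^{2-2n}\big)w(z_t)\le\gamma\,w(z_t),
\]
and the martingale part is square integrable. Now $f(z,x)=\ln|x|+f(z,v)$, and $f(z,v)$ is integrable under any invariant law. Taking expectations over a unit time interval under such a law gives $|\lambda-\E\zeta(Z)|\le C\gamma$.
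\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:roots}, applied to the segment from $A(z)$ to $A^\eps(z)$, gives
\begin{equation}\label{eq:pert}
|\E\lambda(A^\eps(Z))-\lambda^*|\le C\|A^\eps-A\|^{1/n}.
\end{equation}

(i) Let $\delta=\eps\,\iota(A^\eps)$ and $h=\eps\ln\delta^{-1}$, so that $\eps\le h\to0$. Take $T=\sqrt h/\eps$. By \eqref{eq:z} and stationarity, $\sup_{t\le T}|z_t-z_0|$ is $O(h^{1/4})$ in every $L^q$ with $q<\infty$. Apply Lemma~\ref{lem:frozen} with
\[
R=1+\sup_{t\le T}\|A^\eps(z_t)\|,\qquad \rho=h\vee R^{-1}\sup_{t\le T}\|A^\eps(z_t)-A^\eps(z_0)\| .
\]
Since $T^{-1}\ln\delta^{-1}=\sqrt h$, this and Lemma~\ref{lem:reduce} give
\begin{equation}\label{eq:crude}
\sup_{\lambda\in\Gamma_\eps(A^\eps)}|\lambda-\E\lambda(A^\eps(Z))|\le C\big(\eps\ln\delta^{-1}\big)^{1/(4n)} .
\end{equation}
Together with \eqref{eq:pert}, this proves (i).

(ii) By Lemma~\ref{lem:nilp}, we may assume that some $A(z)$ has two distinct eigenvalues, so that $n\ge2$. Apply Lemmas~\ref{lem:moving} and~\ref{lem:reduce} with $M=X=A^\eps$. They bound the left side of \eqref{eq:crude} by
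\begin{equation}\label{eq:fine}
C\eps^\alpha+C\eps^{1/2}\ln\eps^{-1}=o\big(\eps^{1/(2n-1)}\big),
\end{equation}
and \eqref{eq:pert} completes the proof.

(iii) Put $A^\eps$ in block triangular form with irreducible diagonal blocks by an orthogonal change of basis, and let $X^\eps$ be the block diagonal part. It has the same characteristic polynomial as $A^\eps$, and $\|X^\eps\|\le\|A^\eps\|$. Grade the basis vectors of $\bigwedge^k\R^n$ by the sum of their block indices. Then $(A^\eps)^{(k)}$ is block triangular with block diagonal part $(X^\eps)^{(k)}$, so the two have the same composition factors.

They also have the same top Lyapunov exponent, namely $\lambda_1^\eps+\dots+\lambda_k^\eps$; compare \cite[Lem.~3.6]{FK}. One inequality is clear. For the other, the top exponent $\inf_TT^{-1}\E\ln\|\Phi_T\|$ is upper semicontinuous in the coefficients and invariant under conjugation, and the block diagonal part is a limit of conjugates.

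In characteristic zero, a tensor product of finite-dimensional completely reducible representations of a Lie algebra is completely reducible \cite[Ch.~I, \S6.5]{Bou}. Hence $\bigwedge^k\R^n$ is a direct sum of irreducible invariant subspaces for $(X^\eps)^{(k)}$. Let $M_1^\eps,\dots,M_l^\eps$ be the restrictions, in orthonormal bases. Then $S_k(A^\eps)=\max_j\E\lambda(M_j^\eps(Z))$, and $\lambda_1^\eps+\dots+\lambda_k^\eps$ is the largest of the top exponents of the $M_j^\eps$.

All these choices are specified by semialgebraic conditions. We use three standard facts \cite{BCR,vdD}: a semialgebraic family of nonempty sets has a semialgebraic selection; a semialgebraic function on $(0,1)$ is continuous on some interval $(0,\eps_0)$; and if it is positive, it is at least $\eps^q$ near $0$ for some $q$. We may therefore assume that, for small $\eps>0$, the number and sizes of the $M_j^\eps$ are constant, the maps $\eps\mapsto M_j^\eps$ are continuous, and $\iota(M_j^\eps)\ge\eps^q$.

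The number $\lambda(M_j^\eps(z))$ is continuous in $\eps$, and it is the real part of a sum of $k$ eigenvalues of $A^\eps(z)$. Lemma~\ref{lem:roots} thus gives
\[
|\lambda(M_j^\eps(z))-\lambda(M_j^{\eps'}(z))|\le C(1+|z|)^p\eps^{1/n}\qquad\text{for }0<\eps'<\eps .
\]
So $S_k^*$ exists and $S_k(A^\eps)=S_k^*+O(\eps^{1/n})$.

If some $A(z)$ has two distinct eigenvalues, Lemmas~\ref{lem:moving} and~\ref{lem:reduce} show that the top exponent of $M_j^\eps$ differs from $\E\lambda(M_j^\eps(Z))$ by at most \eqref{eq:fine}. This proves (iii) in that case. Otherwise $S_k^*=k\lambda^*$, and Lemma~\ref{lem:nilp} gives $\lambda_1^\eps=\lambda^*+O(\eps^{1/(2n-1)})$. Since $\sum_k\lambda_k^\eps=\E\tr A^\eps(Z)=n\lambda^*+O(\eps)$, the same estimate holds for every $\lambda_k^\eps$.
\end{proof}

\section{Spreading of Directions and Growth Along Paths}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:spread}}

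We run the process over several very short random time intervals, and treat their lengths and the intermediate values of $z$ as parameters.

Let $L=\ln\delta^{-1}$, $N=2m$ and $h=\delta^4$. Take $\theta_1,\dots,\theta_N$ independent, uniform on $[h,2h]$, and independent of the process. Put $t_j=\theta_1^2+\dots+\theta_j^2$. If $(z_0,v_0)$ has law $\mu$, then so does $(z_{t_N},v_{t_N})$. As $\pi(|z|>L)\le\delta^3$, it suffices to prove that, for fixed $|z_0|\le L$ and $v_0\in S^{m-1}$,
\begin{equation}\label{eq:goal}
\Prb\big(|\ip{\ell(z_{t_N}),v_{t_N}}|\le\delta^C\big)\le3\delta^3 .
\end{equation}

On $[0,4Nh^2]$, the laws of $z$ and $z_0+\sqrt\eps\,W$ differ in total variation by at most $hL^C\le\delta^3$. This follows from Girsanov's theorem and Pinsker's inequality, after stopping at distance $1$ from $z_0$. At this cost we may assume that $z=z_0+\sqrt\eps\,W$. With $y_j=z_{t_j}-z_0$, we then have
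\begin{equation}\label{eq:bridge}
z_{t_{j-1}+t\theta_j^2}=z_0+(1-t)y_{j-1}+ty_j+\sqrt\eps\,\theta_j\beta_j(t),\qquad 0\le t\le1,
\end{equation}
where the $\beta_j$ are standard Brownian bridges independent of $(\theta,y)$. Since $\eps\ge\delta$, the density of $(\theta,y)$ is at most $h^{-N}(\eps h^2)^{-Nd/2}\le\delta^{-C_1}$. Outside an event of probability $\delta^3$, we have $\max_j\|\beta_j\|_\infty\le L$ and $|(\theta,y)|\le\delta^2$, and consequently $|\Phi_{t_N}v_0|\le2$.

Fix such values of $\beta$ and $y_N$. This also fixes $\ell=\ell(z_0+y_N)$. Let $\Psi_j$ be the time-one map of $\dot x=\theta_j^2M(\cdot)x$, where $M$ is evaluated along the right side of \eqref{eq:bridge}. Then $\ip{\ell,\Phi_{t_N}v_0}$ equals
\[
F(w)=\ip{\ell,\Psi_N\cdots\Psi_1v_0},\qquad w=(\theta_1,\dots,\theta_N,y_1,\dots,y_{N-1}).
\]
This formula defines a smooth function of all real $w$. On the ball $|w|\le\delta^2$, its derivatives up to any fixed order are bounded by a fixed power of $L$.

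By the definition of $\iota$, there is $k<m$ such that the polynomial
\[
P(u_1,\dots,u_k)=\ip{\ell,M(u_k)\cdots M(u_1)v_0}
\]
has modulus at least $\iota(M)\ge\delta$ at a point with all $|u_j|\le1$. By Taylor's formula, some derivative of $P$ of order at most $kp$ has modulus at least $\delta L^{-C}$ at $(z_0,\dots,z_0)$. On the other hand, if $\theta=0$ and $y_{2j-1}=y_{2j}=\eta_j$ for $j\le k$, then
\[
\partial_{\theta_2}^2\partial_{\theta_4}^2\cdots\partial_{\theta_{2k}}^2F=2^kP(z_0+\eta_1,\dots,z_0+\eta_k).
\]
Differentiate this identity in $\eta$ and use polarization. We find an order $j\le m(p+2)$ and a unit vector $e$ with $|\partial_e^jF(0)|\ge\delta L^{-C}$. The bound on the next derivative then gives $|\partial_e^jF|\ge\delta^2$ on the whole ball $|w|\le\delta^2$.

If $j\ge1$ and a smooth real function satisfies $|g^{(j)}|\ge a$ on an interval, then the set $\{|g|\le u\}$ has length at most $C_j(u/a)^{1/j}$; see \cite{CCW}. Apply this on the lines parallel to $e$. For $u<\delta^2$, the set $\{|w|\le\delta^2,\ |F(w)|\le u\}$ has volume at most $C(u/\delta^2)^{1/(m(p+2))}$. (If $j=0$, it is empty.) This bound is uniform in $\beta$ and $y_N$. Multiplying by $\delta^{-C_1}$ and integrating over these variables, we get a probability at most $\delta^3$ when $u=2\delta^C$ with $C$ large. This proves \eqref{eq:goal}.\qed

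\subsection{Growth in an Almost Diagonal Frame}

Both remaining lemmas rest on the following deterministic estimate. We will apply it to complexified real systems, which does not change operator norms.

\begin{lem}\label{lem:diag}
Let $M_t$, $0\le t\le T$, be a continuous path of operators on a complex Hermitian space $V$, with fundamental matrix $\Phi_t$. Let $D_t$ be a continuous path of diagonal $N\times N$ matrices. Let $J_t\colon V\to\C^N$ be a continuous, piecewise $C^1$ path of linear maps such that, for some $\gamma>0$ and $\kappa\ge1$,
\begin{equation}\label{eq:frame}
\kappa^{-1}|x|\le|J_tx|\le\kappa|x|,\qquad |\dot J_tx|+|(J_tM_t-D_tJ_t)x|\le\gamma|J_tx| .
\end{equation}
Suppose that the numbers $a_i(t)=\operatorname{Re}(D_t)_{ii}-\lambda(M_t)$ satisfy
\begin{equation}\label{eq:gaps}
|a_i(t)-a_i(0)|\le\gamma+\tfrac12|a_i(0)| .
\end{equation}
Then $\big|\ln\|\Phi_T\|-\int_0^T\lambda(M_t)\,dt\big|\le C_N\gamma T+2\ln(2\kappa)$.
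\end{lem}

\begin{proof}
For the upper bound we use a standard comparison between a Schur form and a nearby normal matrix; compare \cite{Las}. Fix $t$ and write $JM=(D+E)J$ with $\|E\|\le\gamma$. The range of $J$ is invariant under $D+E$. So $D+E$ is upper triangular in some orthonormal basis that begins with a basis of this range, and its first $\dim V$ diagonal entries are the eigenvalues of $M$.

In this basis $D$ is a normal matrix whose entries below the diagonal have modulus at most $\gamma$. In a normal matrix, the $i$th row and the $i$th column have equal length. Summing their squared lengths over $i\le j$ shows that the two off-diagonal blocks of the splitting at $j$ have equal Hilbert--Schmidt norm. Hence all off-diagonal entries of $D+E$ are $O(\gamma)$. It follows that $\frac d{dt}\ln|J_t\Phi_tx|\le\lambda(M_t)+C_N\gamma$, which gives the upper bound.

For the lower bound, choose $g\in\{2\gamma\cdot20^j:0\le j\le N\}$ such that no $a_i(0)$ lies in $[-20g,-g)$. Let $I=\{i:a_i(0)\ge-g\}$. By \eqref{eq:gaps}, at all times
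\[
a_i(t)\ge-2g\quad(i\in I),\qquad a_i(t)\le-9g\quad(i\notin I).
\]
Let $x$ be an eigenvector of $M_0$ whose eigenvalue $\zeta$ has real part $\lambda(M_0)$. Put
\[
y_t=\exp\Big(-\int_0^t\lambda(M_u)\,du\Big)J_t\Phi_tx ,
\]
and split $y=(y^+,y^-)$ according to $I$ and its complement. Since $|(D_0-\zeta)y_0|\le\gamma|y_0|$, we have $|y_0^-|\le|y_0|/40$, and so $|y_0^-|<|y_0^+|$.

While $|y^-|\le|y^+|$, the error term in the equation for $y$ has norm at most $\gamma|y|\le g|y^+|$, so $\frac d{dt}|y^+|\ge-3g|y^+|$. If $|y^-|=|y^+|$, then also $\frac d{dt}|y^-|\le-8g|y^-|$. Thus $y$ never leaves the cone $|y^-|\le|y^+|$, and $|y_T|\ge\frac12e^{-3gT}|y_0|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:frozen}}

Let $\zeta_1,\dots,\zeta_m$ be the eigenvalues of $M(z_0)$, and let $\gamma=R\rho^{1/m}$. Define $Jx=(x_1,\dots,x_m)$ by $x_1=x$ and $x_{j+1}=\gamma^{-1}(M(z_0)-\zeta_j)x_j$. By the Cayley--Hamilton theorem, $x_{m+1}=0$. Let $D$ multiply the $j$th component by $\zeta_j$. Then $|x|\le|Jx|\le C\rho^{1/m-1}|x|$, and
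\[
|(JM(z_t)-DJ)x|\le\gamma|Jx|+\|J\|\rho R|x|\le C\gamma|Jx| .
\]
Lemma~\ref{lem:roots} gives $|\lambda(M(z_t))-\lambda(M(z_0))|\le C\gamma$. So Lemma~\ref{lem:diag} applies with constant $J$ and $D$, and with $C\gamma$ in place of $\gamma$.\qed

\subsection{Proof of Lemma~\ref{lem:moving}}

Put $L=\ln\eps^{-1}$ and $r=2L\eps^{1/4}$. In this proof, $a\lesssim a'$ means $a\le L^Ca'$.

\emph{Step 1: discarding bad paths.} With probability $1-O(\eps^2)$,
\begin{equation}\label{eq:good}
|z_0|\le L,\qquad |z_t-z_{t'}|\le L\sqrt{\eps(1+|t-t'|)}\quad\text{for all }t,t'\le T .
\end{equation}
For $z_0$ and the Brownian part, this follows from Gaussian tails and a union bound. The drift contributes at most $\sqrt{\eps|t-t'|}\,(\eps\int_0^T|b(z_u)|^2du)^{1/2}$, and the last factor exceeds $1$ with probability at most $C(\eps T)^4=C\eps^2$. Since $\Err_T\le\frac2T\int_0^T\|M(z_t)\|\,dt$, the paths violating \eqref{eq:good} contribute $O(\eps)$ to $\E\Err_T$. From now on we assume \eqref{eq:good}. In particular $|z_t-z_0|\le r$.

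Let $s=s(z_0)$ and $\sigma=\sigma(z_0)$ be as in Lemma~\ref{lem:bad}. The event $s\le L^2r$ has probability $\lesssim r$, and on it Lemma~\ref{lem:frozen} gives $\Err_T\lesssim r^{1/m}$. Its contribution is therefore $\lesssim\eps^{1/4}$ for all $n$, and $\lesssim\eps^{3/8}$ for $n=2$, where $m\le2$. From now on we also assume $s>L^2r$.

\emph{Step 2: the eigenvalues.} The eigenvalues $\zeta_1,\dots,\zeta_n$ of $X$ are holomorphic on the complex ball $B(z_0,s)$, and bounded there by some $R\lesssim1$ with $R\ge1$. Each difference $\zeta_i-\zeta_j$ vanishes either identically or nowhere. In the second case, $\ln(3R/|\zeta_i-\zeta_j|)$ is positive and harmonic on complex lines. By Harnack's inequality, it changes by a factor $1+O(L^{-2})$ between $z_0$ and $z_t$. Its minimum with $\ln(3R/\eps)$ thus changes by $O(1/L)$. Hence, in both cases,
\begin{equation}\label{eq:harnack}
\frac34\le\frac{\eps\vee|\zeta_i(z_t)-\zeta_j(z_t)|}{\eps\vee|\zeta_i(z_0)-\zeta_j(z_0)|}\le\frac54 .
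\end{equation}
Number the eigenvalues so that $|\zeta_1(z_0)-\zeta_2(z_0)|=\sigma$. For a large constant $C_1$, set
\[
\gamma_0=\min\Big\{\Big(\frac\eps{s^2}\Big)^{\frac1{2n-1}},\Big(\frac\eps{s^2\sigma}\Big)^{\frac1{2n-2}}\Big\},\qquad \gamma=L^{C_1}\gamma_0,\qquad\omega=\sigma\vee\gamma .
\]
Then
\begin{equation}\label{eq:scales}
\omega\gamma^{2n-2}\ge L^{C_1}\eps/s^2,\qquad 2\eps\le\gamma\le1,\qquad\eps^{1/3}\le\omega\lesssim1 .
\end{equation}

\emph{Step 3: the frame.} For $z\in B(z_0,s)$ and $x\in\C^n$, define $J(z)x=(x_1,\dots,x_n)$ by
\[
x_1=\begin{cases}x&\text{if }\sigma\le\gamma,\\ \omega^{-1}(X-\zeta_2)x&\text{if }\sigma>\gamma,\end{cases}
\qquad
x_{j+1}=\omega^{-1}\gamma^{1-j}\prod_{i\le j}(X-\zeta_i)x\quad(j\ge1),
\]
where $X$ and the $\zeta_i$ are evaluated at $z$. Again $x_{n+1}=0$. We have $(X-\zeta_j)x_j=\gamma x_{j+1}$ for $j\ge2$. Also, $(X-\zeta_1)x_1$ equals $\gamma x_2$ in the first case and $\gamma x_3$ in the second. So if $D(z)$ multiplies the $j$th component by $\zeta_j(z)$, then
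\begin{equation}\label{eq:inter}
|(JX-DJ)x|\le2\gamma|Jx|,\qquad |(X-\zeta_1)x|=\omega|x_2|\le\omega|Jx| .
\end{equation}
Along the path, \eqref{eq:harnack} gives $\|D-\zeta_1\|\le2\omega$ and $|x|\le3|Jx|$. For the latter bound in the case $\sigma>\gamma$, use $x_2-x_1=\omega^{-1}(\zeta_2-\zeta_1)x$.

The map $J$ is holomorphic on $B(z_0,s)$ and satisfies $\|J\|\lesssim\omega^{-1}\gamma^{2-n}$. For $|t-t'|\le1/\omega$, Cauchy's estimate and \eqref{eq:good} therefore give
\[
\|J(z_t)-J(z_{t'})\|\lesssim\frac{\gamma^{2-n}}{\omega s}\sqrt{\frac\eps\omega}
=\frac\gamma\omega\Big(\frac\eps{s^2\omega\gamma^{2n-2}}\Big)^{1/2}.
\]
The implied power of $L$ does not depend on $C_1$. By \eqref{eq:scales}, we can fix $C_1$ so that the left side is at most $\gamma/(10\omega)$.

Since $1/\omega\le T$, we can divide $[0,T]$ into intervals of length between $1/(2\omega)$ and $1/\omega$. Let $J_t$ be the corresponding piecewise linear interpolation of $J(z_t)$, and put $H_t=J_t-J(z_t)$. Then
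\[
\|\dot J_t\|\le\gamma/5,\qquad \|H_t\|\le\gamma/(10\omega)\le1/10 .
\]
In particular $|J_tx|\ge\frac12|J(z_t)x|\ge|x|/6$. With $J$, $X$, $D$ and $\zeta_1$ evaluated at $z_t$, we have
\[
J_tX-DJ_t=(JX-DJ)+H_t(X-\zeta_1)-(D-\zeta_1)H_t .
\]
By \eqref{eq:inter} and the bounds following it, each term on the right maps $x$ to a vector of norm at most $C\gamma|J_tx|$. Hence
\[
\dot J_t=E_tJ_t,\qquad J_tX=(D+E_t')J_t,\qquad\|E_t\|+\|E_t'\|\le C\gamma .
\]
These identities remain true with $\bigwedge^kJ_t$ in place of $J_t$ and with the other operators replaced by the induced ones, and $D^{(k)}$ is diagonal. Restricting to the complexified invariant subspace, we obtain \eqref{eq:frame} for $M(z_t)$, with $C\gamma$ in place of $\gamma$ and with $\kappa\le\eps^{-C}$.

\emph{Step 4: condition \eqref{eq:gaps}.} By Cauchy's estimate, $|\zeta_j(z_t)-\zeta_j(z_0)|\lesssim r/s$. The continuous function $\lambda(M(z_t))$ is always the real part of a sum of $k$ of the $\zeta_j(z_t)$. Its range is thus covered by boundedly many intervals of length $\lesssim r/s$, so it also varies by $\lesssim r/s$. Hence \eqref{eq:gaps} holds after adding $L^Cr/s$ to $\gamma$.

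For $n=2$ no such addition is needed. If $m=1$, then $\Err_T=0$, so we may assume $M=X$. Along the path, $(\zeta_1-\zeta_2)^2$ is real, and it is either identically zero or of constant sign. So each $a_i(t)$ is either identically zero or identically $-|\zeta_1(z_t)-\zeta_2(z_t)|$. Then \eqref{eq:gaps} follows from \eqref{eq:harnack} and $\gamma\ge2\eps$.

Lemma~\ref{lem:diag} now gives
\[
\Err_T(M)\lesssim\gamma_0+\eps^{1/2}+\mathbf 1_{n\ge3}\,r/s .
\]

\emph{Step 5: averaging.} All expectations here are restricted to the event on which we are working. By Lemma~\ref{lem:bad}, $\E[r/s]\lesssim r$. The same lemma gives $\E s^{-a}\lesssim1$ for $0<a<1$, and $\E\sigma^{-a}\lesssim1$ for $0<a<1/p$.

For $\theta\in(0,1)$, bounding the minimum in $\gamma_0$ by a weighted geometric mean gives
\[
\gamma_0\le\eps^\beta s^{-2\beta}\sigma^{-\theta/(2n-2)},\qquad
\beta=\frac{1-\theta}{2n-1}+\frac\theta{2n-2}>\frac1{2n-1}.
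\]
As $\theta\to0$, we have $2\beta\to2/(2n-1)\le2/3$. For a small fixed $\theta$, H\"older's inequality with exponents $5/4$ and $5$ therefore yields $\E\gamma_0\lesssim\eps^\beta$.

Altogether, $\E\Err_T\lesssim\eps^\beta+\eps^{3/8}$ for $n=2$, and $\E\Err_T\lesssim\eps^\beta+\eps^{1/4}$ for $n\ge3$. In each case both exponents exceed $1/(2n-1)$.\qed

\section{Appendix}\label{sec:app}

The first lemma is a form of Ostrowski's classical perturbation bound.

\begin{lem}\label{lem:roots}
Let $Y_t$, $0\le t\le1$, be $m\times m$ matrices with $\|Y_t\|\le R$ and $\|Y_t-Y_0\|\le\rho R$, and fix $k\le m$. If $f$ is continuous and each $f(t)$ is the real part of a sum of $k$ eigenvalues of $Y_t$, then $|f(t)-f(0)|\le C_mR\rho^{1/m}$.
\end{lem}

\begin{proof}
An eigenvalue $\zeta$ of $Y_t$ satisfies $|\det(\zeta-Y_0)|\le CR^m\rho$, so it lies within $CR\rho^{1/m}$ of an eigenvalue of $Y_0$. The range of $f$ is thus a connected set covered by at most $m^k$ intervals of length $CR\rho^{1/m}$.
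\end{proof}

\begin{lem}\label{lem:bad}
Assume the hypothesis of Lemma~\ref{lem:moving}, and let $\sigma(z)$ be the diameter of the spectrum of $A^\eps(z)$. There is a measurable function $s\colon\R^d\to[0,1]$, depending on $\eps$, with the following properties. On each complex ball $B(z,s(z))$, the eigenvalues of $A^\eps$, counted with multiplicity, are given by holomorphic functions, any two of which agree everywhere or nowhere. Moreover, for $L\ge1$ and $u>0$,
\[
\pi\big(|z|\le L,\ s(z)\le u\big)\le CL^du,\qquad
\pi\big(|z|\le L,\ \sigma(z)\le u\big)\le CL^du^{1/p}.
\]
\end{lem}

\begin{proof}
Let $\chi(z,\zeta)$ be the product of the distinct irreducible factors of $\det(\zeta-A^\eps(z))$ in $\C[z,\zeta]$, normalized to be monic in $\zeta$. Its discriminant $\Delta(z)$ with respect to $\zeta$ is a nonzero polynomial of bounded degree. Let $s(z)$ be the minimum of $1$ and the distance from $z$ to the complex zeros of $\Delta$. On $B(z,s(z))$ the roots of $\chi$ are simple. They are therefore holomorphic, and they have constant multiplicity as eigenvalues.

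Since $\pi$ has a bounded density, it suffices to estimate Lebesgue measures. For a nonzero polynomial $P$ in one variable, $|P'/P|$ is at most its degree divided by the distance to its zeros. Apply this on coordinate lines to $\Delta$ and to each of its derivatives. Outside a subset of $\{|z|\le L\}$ of measure $CL^{d-1}u$, we get $\Delta(z)\ne0$ and $|\partial^\alpha\Delta(z)|\le u^{-|\alpha|}|\Delta(z)|$ for all multi-indices $\alpha$. At such a point, Taylor's formula gives
\[
|\Delta(z+w)-\Delta(z)|\le\big(e^{\sqrt d\,|w|/u}-1\big)|\Delta(z)|,\qquad w\in\C^d .
\]
Hence $s(z)\ge1\wedge u/(2\sqrt d)$, which proves the first bound.

The matrix $A(z)-n^{-1}\tr A(z)\,I$ is not always nilpotent. So for some $j\le n$, the trace of its $j$th power is a nonzero polynomial. The corresponding polynomial $P_\eps$ for $A^\eps$ has degree at most $jp$ and satisfies $|P_\eps|\le n\sigma^j$. For small $\eps$, its supremum on the unit ball is bounded below. The Remez inequality of \cite{BG} states that, for a polynomial $P\ne0$ of degree at most $q$ and a ball $B\subset\R^d$, the set $\{z\in B:|P(z)|\le a\sup_B|P|\}$ has measure at most $4d\,a^{1/q}|B|$. Applying it to $P_\eps$ gives the second bound.
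\end{proof}

\begin{thebibliography}{BLSS}

\bibitem[BLSS]{BLSS} M.~Bena\"im, C.~Lobry, T.~Sari and \'E.~Strickler, \emph{A note on the top Lyapunov exponent of linear cooperative systems}, arXiv:2302.05874.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BKR]{BKR} V.~I.~Bogachev, N.~V.~Krylov and M.~R\"ockner, \emph{Elliptic equations for measures: regularity and global bounds of densities}, J. Math. Pures Appl. 85 (2006).

\bibitem[BL]{BL} P.~Bougerol and J.~Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem[BG]{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973).

\bibitem[CCW]{CCW} A.~Carbery, M.~Christ and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999).

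\bibitem[CH]{CH} M.~Coti Zelati and M.~Hairer, \emph{A noise-induced transition in the Lorenz system}, Comm. Math. Phys. 383 (2021).

\bibitem[vdD]{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[FK]{FK} H.~Furstenberg and Y.~Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).

\bibitem[HS]{HS} M.~Hairer and D.~Stacy, \emph{Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing}, arXiv:2607.05097.

\bibitem[KP]{KP} K.~Kalgi and S.~Punshon-Smith, \emph{Exact small-noise asymptotics of the top Lyapunov exponent for a stochastic Euler triad}, arXiv:2612.22883.

\bibitem[Las]{Las} L.~L\'aszl\'o, \emph{An attainable lower bound for the best normal approximation}, SIAM J. Matrix Anal. Appl. 15 (1994).

\bibitem[LLS]{LLS} Y.~Liu, Z.~Liu and Y.~Shi, \emph{Non-uniqueness of invariant measures for the stochastic 2D Navier--Stokes equations}, arXiv:2612.36305.

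\bibitem[MSS]{MSS} P.~Monmarch\'e, S.~J.~Schreiber and \'E.~Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments}, arXiv:2408.11179.

\bibitem[PW]{PW} M.~A.~Pinsky and V.~Wihstutz, \emph{Lyapunov exponents of nilpotent It\^o systems}, Stochastics 25 (1988).

\bibitem[Put]{Put} E.~J.~Putzer, \emph{Avoiding the Jordan canonical form in the discussion of linear systems with constant coefficients}, Amer. Math. Monthly 73 (1966).

\bibitem[Vin]{Vin} R.~E.~Vinograd, \emph{An improved estimate in the method of freezing}, Proc. Amer. Math. Soc. 89 (1983), 125--129.

\end{thebibliography}

\end{document}
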